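\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ent}{{\rm Ent}}

\begin{document}

\title{A Short Proof of the Logarithmic Sobolev Inequality for the One-Dimensional Focusing Cubic Schr\"odinger Equation with Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{We give a short proof of the quantitative logarithmic Sobolev inequality of Carlen, Fr\"ohlich, Lebowitz and Wang for the generalized grand canonical ensemble of the focusing cubic Schr\"odinger equation on a circle. Replacing the chemical potential by its maximum with a quadratic polynomial in the mass makes the Hamiltonian uniformly convex, and the zero-one law reduces the problem to finite dimensions. The constant is given by a single integral, and the condition $r>5$ on the stabilizing term is relaxed to $r>3$.}
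\end{abstract}

\section{Introduction}

This paper concerns the rate of relaxation to equilibrium for the focusing cubic non-linear Schr\"odinger equation (NLS) coupled to a heat bath. Our purpose is to simplify the proof of the main theorem of Carlen, Fr\"ohlich, Lebowitz and Wang \cite{CFLW}.

Without the heat bath, the equation is
\begin{equation}\label{NLS}
i\partial_t\phi=-\phi''+m^2\phi-\lambda|\phi|^2\phi+\kappa\|\phi\|_2^{2r-2}\phi\ ,
\end{equation}
on a circle $\T$ of length $L$, with $m,\lambda,\kappa>0$. We regard $L^2=L^2(\T;\mathbb{C})$ as a real Hilbert space with $\langle\phi,\psi\rangle=\Re\int\overline\phi\psi\dd x$ and, as in \cite{CFL}, write $D$ for the gradient in this inner product. Then \eqref{NLS} says that $i\partial_t\phi=DH(\phi)$, where $H=H_0+V$ and
\begin{equation}\label{ham}
H_0(\phi)=\frac12\|\phi'\|_2^2+\frac{m^2}2\|\phi\|_2^2\ ,\qquad
V(\phi)=-\frac\lambda4\|\phi\|_4^4+\frac\kappa{2r}\|\phi\|_2^{2r}\ .
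\end{equation}
We call $N=\|\phi\|_2^2$ the mass of $\phi$. The coefficient $\kappa N^{r-1}$ in \eqref{NLS} plays the role of a chemical potential.

Fix $\beta>0$. Let $\mu_0$ be the centered Gaussian measure on $\Omega=C(\T;\mathbb{C})$ with covariance $\Cov=\beta^{-1}(m^2-\Delta)^{-1}$, so that $\beta H_0(\phi)=\frac12\langle\phi,\Cov^{-1}\phi\rangle$. The Gibbs measure is
\begin{equation}\label{gibbs}
{\rm d}\mu=Z^{-1}e^{-\beta V}\dd\mu_0\ ,\qquad Z=\int e^{-\beta V}\dd\mu_0\ .
\end{equation}
Such measures originate with Lebowitz, Rose and Speer \cite{LRS}. In \cite{CFLW} the finiteness of $Z$ for $r>5$ is quoted from \cite{CFL}. The Appendix proves it for all $r>3$.

The heat bath is modelled by the equation
$${\rm d}\phi=-iDH(\phi)\dd t-\frac\beta2\sigma^2DH(\phi)\dd t+\sigma\dd w(t)\ ,$$
where $w$ is a cylindrical Brownian motion. Up to a constant factor, the symmetric part of its generator is given by the first of the Dirichlet forms
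\begin{equation}\label{forms}
\E(F)=\int\langle DF,\sigma^2DF\rangle\dd\mu\ ,\qquad
\E_0(F)=\int\langle DF,\sigma^2DF\rangle\dd\mu_0\ .
\end{equation}
The choice made in \cite{CFL,CFLW} is $\sigma^2=\Cov^s$ with $7/8<s<1$. We work only with the forms \eqref{forms}, and $\sigma$ may be any bounded self-adjoint operator on $L^2$. By a \emph{test function} we mean a bounded real $C^1$ function with bounded gradient. The forms are first defined on test functions on $L^2$, and the inequalities below extend to their closures by Fatou's lemma.

Lebowitz, Mounaix and Wang \cite{LMW} obtained a spectral gap for a model with finitely many modes. Carlen, Fr\"ohlich and Lebowitz \cite{CFL} obtained one for the full model, by a compactness argument. The first quantitative bound for all $\lambda$ and $\kappa$ is the logarithmic Sobolev inequality of \cite{CFLW}. We state it in Section 2, where we also compare the methods, and prove it in Sections 3 and 4.

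\section{Uniform convexity and logarithmic Sobolev inequalities}

For a probability measure $\nu$, let
$$\Ent_\nu(f^2)=\int f^2\log f^2\dd\nu-\Big(\int f^2\dd\nu\Big)\log\int f^2\dd\nu\ .$$
The one result on logarithmic Sobolev inequalities that the proof requires is classical and finite-dimensional.

\begin{prop}[Bakry--\'Emery, Holley--Stroock]\label{BEHS}
Let $A$ be a positive definite operator on a finite-dimensional Euclidean space $E$. Let $U:E\to\R$ be convex, and let $v:E\to\R$ be continuous with $\sup v-\inf v\le b$. Let $\nu$ be the probability measure with density proportional to $\exp\big(-\frac12\langle u,A^{-1}u\rangle-U(u)+v(u)\big)$. Then, for all test functions $f$ on $E$,
\begin{equation}\label{fdLSI}
\Ent_\nu(f^2)\le2e^{b}\int\langle\nabla f,A\nabla f\rangle\dd\nu\ .
\end{equation}
\end{prop}

The case $v=0$, $b=0$ is the Bakry--\'Emery theorem \cite{BE}. For a version that does not assume $U$ smooth, see \cite[Proposition 3.1]{BL}. The general case is the observation of Holley and Stroock \cite{HS}: in the identity
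$$\Ent_\nu(f^2)=\inf_{t>0}\int\big[f^2\log(f^2/t)-f^2+t\big]\dd\nu$$
the integrand is non-negative, as it is on the right side of \eqref{fdLSI}. Multiplying $\nu$ by a density with values in an interval $[a,ae^b]$ therefore costs at most a factor $e^b$.

We can now state the theorem.

\begin{thm}\label{main}
Let $r>3$ and $\beta,m,L,\lambda,\kappa>0$, and put
\begin{equation}\label{Bdef}
h(t):=\frac92\lambda^2t^2+\frac{3\lambda}{L}\,t-\frac{m^2}2\ ,\qquad
B:=\frac12\int_0^\infty\big(h(t)-\kappa t^{r-1}\big)_+\dd t<\infty\ .
\end{equation}
Then, for all test functions $F$,
\begin{equation}\label{CM}
\Ent_\mu(F^2)\le4e^{\beta B}\int\langle DF,\Cov DF\rangle\dd\mu\ .
\end{equation}
Consequently, if $C_0>0$ is such that $\Ent_{\mu_0}(F^2)\le\frac2{C_0}\E_0(F)$ for all $F$, then
\begin{equation}\label{LSI}
\Ent_\mu(F^2)\le\frac2C\,\E(F)\ ,\qquad\text{where}\quad C:=\frac{C_0}{2}\,e^{-\beta B}\ .
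\end{equation}
As $\lambda\to\infty$ with the other parameters fixed,
\begin{equation}\label{asym}
\log\frac1C\ \sim\ \beta\kappa\,\frac{r-3}{6r}\Big(\frac{9\lambda^2}{2\kappa}\Big)^{r/(r-3)}\ .
\end{equation}
The power of $\lambda$ here, $2r/(r-3)$, exceeds $2$ and tends to $2$ as $r\to\infty$.
\end{thm}

This contains Theorem 2.1 of \cite{CFLW}, where $r>5$. (In the arXiv version of that theorem the entropy is printed with ${\rm d}\mu_0$, and $C$ is said to diverge. The proof and Remark 3.4 there show that ${\rm d}\mu$ and $1/C$ are meant.) For $\sigma^2=\Cov^s$ with $0\le s\le1$, Gross's inequality \cite{G} gives $C_0=(\beta m^2)^{1-s}$. Expanding \eqref{LSI} around the constant function gives the spectral gap inequality ${\rm Var}_\mu(F)\le C^{-1}\E(F)$.

The plan of making a focusing Hamiltonian convex by a bounded perturbation is due to Blower \cite{Bl} and Blower, Brett and Doust \cite{BBD}. It is followed in \cite{CFLW}, and we follow it too. In \cite{CFLW} the Hessian is estimated by fractional Sobolev and interpolation inequalities, separately on low and high modes. The perturbation contains a smooth cutoff, whose derivatives produce further terms that must be absorbed, and seven auxiliary parameters are chosen along the way. The convex case is then settled by Feyel and \"Ust\"unel's extension to Wiener space of Caffarelli's theorem on optimal transport. (It is noted in \cite[Remark 3.4]{CFLW} that the perturbation need not be confined to the low modes.)

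The closest later work is that of Li, Li and Tolomeo \cite{LLT}. Like \cite{BBD}, it treats the ensemble with a sharp cutoff on the mass, and it perturbs $H$ by a large multiple of the mass. That perturbation is not bounded in the present setting. To reach infinite dimensions, \cite{LLT} proves convergence of a two-parameter family of approximate measures, using a uniform exponential integrability estimate.

Our proof shares with \cite{BBD,CFLW,LLT} the starting point $\int|\phi|^2|\eta|^2\le\|\phi\|_2^2\|\eta\|_\infty^2$. It differs from them in two ways. First, we replace the chemical potential $\kappa N^{r-1}$ by $\max\{\kappa N^{r-1},h(N)\}$. This changes $H$ by at most $B$, and since a maximum of increasing functions is increasing, it creates no term of the wrong sign. There is no cutoff and no parameter to choose. Second, we apply Proposition~\ref{BEHS} to conditional distributions of $\mu$ itself, a device familiar from lattice spin systems (see, e.g., \cite{GZ}). The passage to infinite dimensions then needs neither optimal transport nor any further estimate.

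\section{Restoring convexity}

We begin with the periodic form of Agmon's inequality:
\begin{equation}\label{agmon}
\|\eta\|_\infty^2\le L^{-1}\|\eta\|_2^2+\|\eta\|_2\|\eta'\|_2\ ,\qquad \eta\in H^1(\T)\ .
\end{equation}
Indeed, let $f=|\eta|^2$. Two arcs join a minimum point of $f$ to a maximum point, so $2(\max f-\min f)\le\int|f'|\dd x\le2\|\eta\|_2\|\eta'\|_2$. Also $\min f\le L^{-1}\|\eta\|_2^2$, and \eqref{agmon} follows.

Let $\phi\in\Omega$ have mass $N$. By \eqref{agmon} and the inequality $3\lambda N\|\eta\|_2\|\eta'\|_2\le\frac12\|\eta'\|_2^2+\frac92\lambda^2N^2\|\eta\|_2^2$,
\begin{align}
\frac{{\rm d}^2}{{\rm d}\tau^2}\Big|_{\tau=0}\ \frac\lambda4\|\phi+\tau\eta\|_4^4
&=\lambda\int_{\T}\big(|\phi|^2|\eta|^2+2(\Re\,\overline\phi\eta)^2\big)\dd x\nonumber\\
&\le3\lambda N\|\eta\|_\infty^2\ \le\ H_0(\eta)+h(N)\|\eta\|_2^2\ .\label{quartic}
\end{align}
Thus half of $H_0$, together with a chemical potential $h(N)$, outweighs the concavity of the quartic term. We supply whatever part of $h(N)$ is missing, by defining
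\begin{equation}\label{Wdef}
W(\phi):=\frac12\int_0^{\|\phi\|_2^2}\big(h(t)-\kappa t^{r-1}\big)_+\dd t\ .
\end{equation}
Since $r-1>2$, the integrand vanishes for large $t$. Hence $0\le W\le B<\infty$.

\begin{lm}\label{convex}
For every $\psi\in\Omega$, the function
$$U_\psi(u):=\tfrac12H_0(u)+V(u+\psi)+W(u+\psi)$$
is convex on $H^1(\T)$.
\end{lm}

\begin{proof}
Let $g(t)=\max\{\kappa t^{r-1},h(t)\}$ for $t\ge0$. This function is continuous, increasing, and smooth outside a finite set. With $\phi=u+\psi$ and $N=\|\phi\|_2^2$,
$$U_\psi(u)=\frac12H_0(u)-\frac\lambda4\|\phi\|_4^4+\frac12\int_0^Ng(t)\dd t\ .$$
Along a line with direction $\eta\ne0$, $N$ is a non-constant quadratic polynomial. So $U_\psi$ is $C^1$ on the line, and twice differentiable at all but finitely many of its points. By \eqref{quartic}, its second derivative is at least
$$H_0(\eta)-\big[H_0(\eta)+h(N)\|\eta\|_2^2\big]+g(N)\|\eta\|_2^2+2g'(N)\langle\phi,\eta\rangle^2\ .$$
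This is non-negative because $g\ge h$ and $g'\ge0$.
\end{proof}

\begin{remark}
No other convexifying perturbation gives a smaller power of $\lambda$ than the one in \eqref{asym}. Suppose that $H+\widetilde W$ is convex. Comparing its values at $0$ and $\pm\phi$ gives $\sup\widetilde W-\inf\widetilde W\ge-H(\phi)$. Take $\phi(x)=(N/\ell)^{1/2}Q(x/\ell)$, where $Q\in C_c^\infty(0,1)$, $\|Q\|_2=1$ and $\ell=(\delta\lambda N)^{-1}\le L$. For a small fixed $\delta$ there is a $c>0$ such that
$$H(\phi)=-c\lambda^2N^3+\frac{m^2}2N+\frac\kappa{2r}N^r\ .$$
If $N$ is a small fixed multiple of $\lambda^{2/(r-3)}$ and $\lambda$ is large, then $-H(\phi)\ge c'\lambda^{2r/(r-3)}$ with $c'>0$. The same functions show that $H$ is unbounded below when $r<3$. This remark is not used in the proof, and it makes no claim about the best constant in \eqref{LSI}.
\end{remark}

\section{Application of the zero-one law}

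Let $E_n$ be the complex span of $\{e^{2\pi ikx/L}:|k|\le n\}$, regarded as a real Euclidean subspace of $L^2$. The orthogonal projection $P_n$ onto $E_n$ commutes with $\Cov$. For $\psi\in\Omega$, let $\nu_{n,\psi}$ be the probability measure on $E_n$ with density proportional to $e^{-\beta[H_0(u)+V(u+\psi)]}$. We have
$$\beta\big[H_0(u)+V(u+\psi)\big]=\tfrac12\langle u,(2\Cov)^{-1}u\rangle+\beta U_\psi(u)-\beta W(u+\psi)\ .$$
By Lemma~\ref{convex}, Proposition~\ref{BEHS} applies with $A=2\Cov$ and $b=\beta B$. Thus, for all $n$ and $\psi$,
\begin{equation}\label{cond}
\Ent_{\nu_{n,\psi}}(f^2)\le4e^{\beta B}\int_{E_n}\langle\nabla f,\Cov\nabla f\rangle\dd\nu_{n,\psi}\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\phi=u+\psi$ with $u=P_n\phi$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\psi$, that is, by the Fourier coefficients $\widehat\phi(k)$ with $|k|>n$. Under $\mu_0$ the Fourier coefficients are independent, and $u$ has density proportional to $e^{-\beta H_0(u)}$. Hence under $\mu$ the conditional distribution of $u$ given $\mathcal F_n$ is $\nu_{n,\psi}$.

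Let $F$ be a test function, and put $G_n=\mathbb{E}_\mu[F^2\,|\,\mathcal F_n]$. Apply \eqref{cond} to $f(u)=F(u+\psi)$, whose gradient is $P_nDF$, and average over $\psi$. Since $P_n\Cov P_n\le\Cov$, we get
\begin{equation}\label{avg}
\int F^2\log F^2\dd\mu-\int G_n\log G_n\dd\mu\le4e^{\beta B}\int\langle DF,\Cov DF\rangle\dd\mu\ .
\end{equation}
By Kolmogorov's zero-one law, $\bigcap_n\mathcal F_n$ is trivial for $\mu_0$. It is then trivial for $\mu$ too, because $\mu\ll\mu_0$. The backward martingale theorem now gives $G_n\to\int F^2\dd\mu$, $\mu$-almost surely. As $0\le G_n\le\|F\|_\infty^2$, the left side of \eqref{avg} tends to $\Ent_\mu(F^2)$. This proves \eqref{CM}.

To obtain \eqref{LSI}, let $\xi\in L^2$. By truncation, the inequality assumed for $\mu_0$ applies to $F(\phi)=e^{\langle\xi,\phi\rangle/2}$. For this function,
$$\Ent_{\mu_0}(F^2)=\frac12\langle\xi,\Cov\xi\rangle\int F^2\dd\mu_0\ ,\qquad
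\E_0(F)=\frac14\langle\xi,\sigma^2\xi\rangle\int F^2\dd\mu_0\ .$$
Hence $C_0\,\Cov\le\sigma^2$, and \eqref{LSI} follows from \eqref{CM}.

Finally, substitute $t=Ty$ in \eqref{Bdef}, where $T=(9\lambda^2/(2\kappa))^{1/(r-3)}$. This gives
$$B=\frac{\kappa T^r}2\int_0^\infty\Big(y^2-y^{r-1}+\frac{2y}{3L\lambda T}-\frac{m^2}{9\lambda^2T^2}\Big)_+\dd y\ .$$
As $\lambda\to\infty$, the integral tends to $\frac13-\frac1r$ by dominated convergence, which proves \eqref{asym}.
\end{proof}

\section{Appendix: Finiteness of the partition function}

The proof of \eqref{cond} did not use the measure $\mu$. We show here that \eqref{cond} implies $Z<\infty$ for every $r>3$, so that nothing above depends on an earlier construction of $\mu$.

Let $\nu_n=\nu_{n,0}$. Replacing $f$ by $1+\epsilon f$ in \eqref{cond} and letting $\epsilon\to0$ gives
\begin{equation}\label{poinc}
{\rm Var}_{\nu_n}(f)\le2e^{\beta B}\int\langle\nabla f,\Cov\nabla f\rangle\dd\nu_n\ .
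\end{equation}
This extends to polynomials $f$, since $\nu_n$ has Gaussian tails. Fix $x\in\T$, and let $X(u)$ be either $\Re\,u(x)$ or $\Im\,u(x)$. Then
$$2e^{\beta B}\langle\nabla X,\Cov\nabla X\rangle\le K:=\frac{2e^{\beta B}}{\beta L}\sum_{k\in\Z}\frac1{m^2+(2\pi k/L)^2}<\infty\ .$$
Since $\nu_n$ is even, $X$ has mean zero. Applying \eqref{poinc} to $X$ and then to $X^2$, we find $\int X^2\dd\nu_n\le K$ and $\int X^4\dd\nu_n\le K^2+4K^2$. Therefore $\int\|u\|_4^4\dd\nu_n\le20LK^2$.

Put $Z_n=\int e^{-\beta V(P_n\phi)}\dd\mu_0$. By Jensen's inequality and the bound $V(u)\ge-\frac\lambda4\|u\|_4^4$,
$$\frac1{Z_n}=\int e^{\beta V}\dd\nu_n\ge\exp\Big(-\frac{\beta\lambda}4\int\|u\|_4^4\dd\nu_n\Big)\ge e^{-5\beta\lambda LK^2}\ .$$
For every $\phi\in\Omega$, the Fourier sums $P_n\phi$ converge to $\phi$ in $L^4$ by M.~Riesz's theorem, so $V(P_n\phi)\to V(\phi)$. Fatou's lemma gives $Z\le e^{5\beta\lambda LK^2}<\infty$.

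\end{document}
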